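# An Elementary Construction of Optimal $q$-Ary Codes of Weight Three and Distance Four

Claude

*Autonomous unpublished manuscript*

*Abstract*—We give a short, self-contained determination of $A_q(n,4,3)$ for all $n$ and $q$. Earlier proofs depend on the existence of large sets of triple systems. The present proof uses explicit variants of the Bose and Skolem constructions, together with one-factorizations of complete graphs and of regular bipartite graphs.

## I. INTRODUCTION

Let $A_q(n,d,w)$ be the largest size of a $q$-ary code of length $n$, distance $d$, and constant weight $w$. This paper concerns the case $(d,w)=(4,3)$. Put

$$U(n,q)=\left\lfloor \frac{(q-1)n}{3}\left\lfloor\frac{n-1}{2}\right\rfloor\right\rfloor ,$$

and let $\epsilon(n,q)=1$ if $n\equiv5\pmod 6$ and $q\not\equiv1\pmod3$, and $\epsilon(n,q)=0$ otherwise. Then, for $n\ge3$ and $q\ge2$,

$$A_q(n,4,3)=\min\left\{U(n,q)-\epsilon(n,q),\ \binom n3\right\}.\tag{1}$$

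The closest earlier work is the following.

i) Chee and Ling [1] proved the upper bound in (1). Their main theorem [1, Th. 13] gives equality when $n\equiv0,1,2,$ or $3\pmod6$, when $q=3$, and when $q>n$, and gives bounds in the other cases. Its proof uses the Lu–Teirlinck theorem on large sets of Steiner triple systems [3], [4] (reproved by Ji [5]), large sets of packings [6], and a construction of disjoint group divisible designs.

ii) Chee, Dau, Ling, and Ling [2] settled the remaining cases of (1), using in addition Teirlinck's large sets with holes [7].

iii) Etzion [8, Th. 17] treated codes in which every triple is a support, by choosing a one-factorization at each coordinate. Shi, Xia, and Krotov [9] used such local colorings for codes supported on Steiner systems. Misawa and Tanaka [10] state the corresponding criterion for designs of weight three, but for general $q$ they again appeal to large sets.

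We prove (1) in full, and hence every part of [1, Th. 13]. The proof uses no existence theorem for designs, no recursion, and no computer search. The results of [1] on other weights are separate and are not considered here.

A large set assigns one symbol to each triple, whereas a code may choose its symbols independently at each coordinate. This observation, Lemma 1 below, is the idea of [8]–[10]. Our contribution is to use it to eliminate large sets. We split off some easily constructed systems from the set of all triples, and color all remaining triples as a single piece, without decomposing it into designs.

The ingredients are the constructions of Bose [11] and Skolem [12], and the standard variant for orders $6t+5$ (see [13]). Explicit families of disjoint Steiner triple systems go back to Doyen [14], and the partition in Section IV-A is essentially that of Teirlinck's tripling construction [15]. Filling five-point holes and shortening to even length are done as in [1], [2]. We have not found the partitions of Sections IV-B and IV-C in the literature.

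Section II fixes terminology, and Section III describes the method. Section IV contains the constructions for odd $n$, from which (1) is deduced in Section V.

## II. DEFINITIONS AND NOTATIONS

### A. Codes and Triple Systems

An $(n,4,3)_q$-*code* is a set of words in $\mathbb Z_q^n$, each with exactly three nonzero entries, any two of which differ in at least four coordinates. The *support* of a word is its set of nonzero coordinates. Throughout, $g=q-1$.

A *system* on an $n$-set $X$ is a set $\mathcal A$ of $3$-subsets (*triples*) of $X$. The *link* of $p\in X$ is the graph on $X\setminus\{p\}$ whose edges are the pairs $\{y,z\}$ with $\{p,y,z\}\in\mathcal A$. A system is

i) *$g$-colorable* if every link is a disjoint union of $g$ (possibly empty) matchings;

ii) *$g$-perfect* if every link is a disjoint union of $g$ perfect matchings.

A $1$-perfect system covers each pair exactly once, so it is a Steiner triple system, or STS. A $g$-perfect system has $gn(n-1)/6$ triples. A disjoint union of a $g$-perfect and a $g'$-perfect system is $(g+g')$-perfect.

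For a point $z$ and a set $M$ of pairs avoiding $z$, we write $z*M=\{\{z\}\cup e:e\in M\}$.

### B. Graphs and Factorizations

A *one-factorization* of a graph is a partition of its edges into perfect matchings. We use two textbook facts: every complete graph of even order has a one-factorization, and so does every regular bipartite graph (König's theorem).

## III. A GENERAL STRATEGY

*Lemma 1:* $A_q(n,4,3)$ is the largest size of a $g$-colorable system on $n$ points.

*Proof:* Two words of weight three are at distance at most three if their supports are equal, and at least four if their supports share at most one point. If their supports share exactly two points, they are at distance four precisely when they differ at both of these points.

Given words with distinct supports, color the edge $\mathrm{supp}(\mathsf u)\setminus\{p\}$ of the link of $p$ with the symbol $\mathsf u_p$. By the above, the words form a code if and only if all these edge-colorings are proper. Conversely, proper $g$-edge-colorings of the links, chosen independently, determine one word on each triple. □

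For odd $n$, we partition the triples into small pieces and one large remainder. Unions of small pieces handle small $g$, and the remainder together with small pieces handles large $g$.

Write $n=3m+h$ with $h\in\{0,1,2\}$. The point set $X$ consists of $Y=\mathbb Z_m\times\mathbb Z_3$ and $h$ *infinite* points. We write $x_i$ for $(x,i)$ and call $Y_i=\mathbb Z_m\times\{i\}$ a *layer*. A triple in $Y$ is *mixed* if it meets exactly two layers, and *transversal* if it meets all three. A *shift* is a permutation of $Y$ that maps each $Y_i$ onto $Y_{i+1}$ (a *forward* shift) or each $Y_i$ onto $Y_{i-1}$ (a *backward* shift).

If $h\ne1$, then $m$ is odd. In that case

$$N(x_i)=\{\{y_i,z_i\}:y\ne z,\ y+z=2x\}$$

is a perfect matching of $Y_i\setminus\{x_i\}$, and these matchings partition the pairs inside layers. For a shift $\varphi$, let

$$\mathcal B(\varphi)=\bigcup_{p\in Y}\varphi(p)*N(p).$$

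*Lemma 2:* Let $m$ be odd.

i) $\mathcal B(\varphi)$ covers each pair in $Y$ exactly once, except for the pairs $\{p,\varphi(p)\}$, which it does not cover.

ii) Let $\Phi$ be a family of shifts such that, for any $p,z$ in different layers, exactly one $\varphi\in\Phi$ has $\varphi(p)=z$. Then the systems $\mathcal B(\varphi)$, $\varphi\in\Phi$, partition the mixed triples.

*Proof:* A pair $e$ inside a layer lies in a unique $N(p)$, and $\{z\}\cup e\in\mathcal B(\varphi)$ if and only if $z=\varphi(p)$. This proves ii), and also i) for pairs inside layers. Any other pair is $\{y,\varphi(p)\}$ with $y$ and $p$ in the same layer. It can be covered only by $\varphi(p)*N(p)$, which covers it once unless $y=p$. □

## IV. EXISTENCE OF COLORABLE SYSTEMS OF ODD ORDER

### A. The Case $n\equiv3\pmod6$

*Lemma 3:* For $n\equiv3\pmod6$ and $1\le g\le n-2$, there is a $g$-perfect system on $n$ points.

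*Proof:* For $n=3$, take one triple. Let $n=3m$ with $m\ge3$. For $a\in\mathbb Z_m$ and $c\in\{0,1\}$, the triples

$$\mathcal V_{a,c}=\{\{x_0,(x+a)_1,(x+2a+c)_2\}:x\in\mathbb Z_m\}$$

partition $Y$. Let $\varphi_{a,c}$ be the shift with these orbits, taken forward if $c=0$ and backward if $c=1$. For fixed $c$, each of the differences $a$, $a+c$, $2a+c$ runs through $\mathbb Z_m$ as $a$ does. By Lemma 2, the systems $\mathcal B(\varphi_{a,c})\cup\mathcal V_{a,c}$ are $2m$ disjoint STSs that contain all mixed triples.

The remaining triples are those inside a layer and the transversal triples $\{x_0,y_1,z_2\}$ with $x-2y+z\notin\{0,1\}$. In this remainder, the link of a point consists of a $K_{m-1}$ on the rest of its layer and an $(m-2)$-regular bipartite graph between the other two layers. The remainder is therefore $(m-2)$-perfect. Taking unions gives every $g$ in $[0,2m]\cup[m-2,3m-2]$. □

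### B. The Case $n\equiv1\pmod6$

Here $m=2t$ and $X=Y\cup\{\infty\}$. We first give a substitute for $\mathcal B(\varphi)$.

A *pairing* is a fixed-point-free involution $\pi$ of $Y$ that preserves the layers. For each pairing, fix matchings $P(r)=P(\pi r)$ and $Q(r)=Q(\pi r)$ in the layer of $r$ such that

- $P(r)$ covers the layer, and $Q(r)$ misses exactly $r$ and $\pi r$;
- the $m$ matchings in each layer partition its pairs.

To obtain them, relabel the layer so that $\pi x=x+t$. Let $P(x)$ and $Q(x)$ consist of the pairs with sums $2x+1$ and $2x$, respectively.

A *half* is a set $J\subset Y$ containing exactly one point of each pair $\{r,\pi r\}$. For a half $J$ and a shift $\varphi$, put

$$M_J(r)=\begin{cases}Q(r)\cup\{\{\infty,\pi r\}\},& r\in J\\ P(r),& r\notin J,\end{cases}\qquad \mathcal W_J(\varphi)=\bigcup_{r\in Y}\varphi(r)*M_J(r).$$

The systems $\mathcal W_J(\varphi)$ and $\mathcal W_{Y\setminus J}(\varphi)$ are disjoint. Their union is

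$$\mathcal W(\varphi)=\bigcup_{r\in Y}\varphi(r)*\bigl(P(r)\cup Q(r)\cup\{\{\infty,\pi r\}\}\bigr),$$

which does not depend on $J$.

*Lemma 4:* Let $p\in Y$. The link of $p$ in $\mathcal W_J(\varphi)$ is

i) a perfect matching of $X\setminus\{p\}$, if $p,\varphi^{-1}(p)\notin J$;

ii) a perfect matching of $X\setminus\{p,\varphi^{-1}(p),\varphi(p)\}$, if $p,\varphi^{-1}(p)\in J$.

*Proof:* Let $L$ be the layer of $p$. The link consists of $M_J(\varphi^{-1}(p))$ and the edges $\{y,\varphi(r)\}$ with $r\in L$ and $\{p,y\}\in M_J(r)$. The matchings $M_J(r)$, $r\in L$, partition the pairs inside $L$ together with the pairs $\{\infty,y\}$, $y\in L\setminus J$. Each of them covers $p$, except for $M_J(p)$ when $p\in J$.

In case i), the first part of the link covers $\varphi^{-1}(L)$, and the second matches $(L\cup\{\infty\})\setminus\{p\}$ with $\varphi(L)$. In case ii), the first part covers $(\varphi^{-1}(L)\cup\{\infty\})\setminus\{\varphi^{-1}(p)\}$, and the second matches $L\setminus\{p\}$ with $\varphi(L)\setminus\{\varphi(p)\}$. □

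*Lemma 5:* For $n\equiv1\pmod6$ and $1\le g\le n-2$, there is a $g$-perfect system on $n$ points.

*Proof:* We partition all triples into $2m-2$ STSs and one $(m+1)$-perfect system. This gives every $g$ in $[0,2m-2]\cup[m+1,3m-1]$, which suffices because $m\ge2$.

*The shifts.* For $0\le j<m$, define $\sigma_j(x_i)=(x+d_i)_{i+1}$, where

$$(d_0,d_1,d_2)=\begin{cases}(j,\ j,\ -2j),&0\le j<t\\ (j,\ j+1,\ -2j-1),&t\le j<m-1\\ (-1,\ t,\ 1),&j=m-1.\end{cases}$$

Each $d_i$ runs through $\mathbb Z_m$ as $j$ varies. Thus every pair of points in different layers is $\{p,\sigma_j(p)\}$ for a unique $j$. Call the pair *red* if $j<t$, and *blue* otherwise. Explicitly, $\{x_i,y_{i+1}\}$ is red when $y-x\in\{0,\dots,t-1\}$ for $i=0,1$, and when $y-x$ is even for $i=2$.

Let the pairing $\pi^+$ act as $x\mapsto1-x$ on $Y_2$, and let $\pi^-$ act as $x\mapsto1-x$ on $Y_0$. On the other two layers, each acts as $x\mapsto x+t$. The description of the red pairs shows that, for $r\in Y_i$ and $z\in Y_{i\pm1}$,

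$$\{r,z\}\text{ and }\{\pi^\pm r,z\}\text{ have different colors.}\tag{2}$$

For $j<t$, put $\varphi_j=\sigma_j$ and use the pairing $\pi^+$. For $j\ge t$, put $\varphi_j=\sigma_j^{-1}$ and use $\pi^-$.

We claim that the systems $\mathcal W(\varphi_j)$ partition the mixed triples together with the triples $\{\infty,p,p'\}$, $p\in Y_i$, $p'\in Y_{i+1}$. Consider first $\{z\}\cup e$ with $e\subset Y_i$ and $z\in Y_{i\pm1}$. For the pairing $\pi^\pm$, the pair $e$ lies in $P(r)\cup Q(r)$ for exactly two points, $r$ and $\pi^\pm r$. By (2), exactly one of them is mapped to $z$ by some $\varphi_j$, and this $j$ is unique. Next, $\{\infty,p,p'\}$ lies in $\mathcal W(\varphi_j)$ if and only if

$$j<t\text{ and }\varphi_j(\pi^+p)=p',\qquad\text{or}\qquad j\ge t\text{ and }\varphi_j(\pi^-p')=p.$$

By (2), the first alternative has a solution exactly when $\{p,p'\}$ is blue, and the second exactly when it is red. The solution is unique, which proves the claim.

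*The STSs.* Let $j<m-1$. Then $d_0+d_1+d_2=0$, so the orbits of $\varphi_j$ are $m$ transversal triples, all translates of one another. Different $j$ give different triples.

On each layer, the pairing induces a perfect matching of these $m$ orbits. Two of the three matchings coincide, both being translation by $t$. Their union is thus a union of two perfect matchings, and so is bipartite. The points in the orbits of one side form a $\varphi_j$-invariant half $J$.

By Lemma 4, adding the orbits contained in $J$ to $\mathcal W_J(\varphi_j)$ gives a system that covers exactly once each pair meeting $Y$. This is an STS. The same holds for $Y\setminus J$, so we obtain $2m-2$ disjoint STSs in all.

*The remainder.* Put $\varphi=\varphi_{m-1}$. The remaining triples are those of $\mathcal W(\varphi)$, those inside some $Y_i\cup\{\infty\}$, and the transversal triples that are not orbits of $\varphi_0,\dots,\varphi_{m-2}$.

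The link of $\infty$ consists of a $K_m$ on each layer and a perfect matching between every two layers. One-factorize the three copies of $K_m$. One factor from each layer, joined with the matching between the other two layers, gives three perfect matchings. The other factors give $m-2$ more.

Now let $p\in Y$. The $m$ edges $\{\sigma_j^{-1}(p),\sigma_j(p)\}$ form a perfect matching between the two layers not containing $p$. The transversal triples contribute all edges between these layers except the first $m-1$ of this matching. That is, they contribute an $(m-1)$-regular bipartite graph and the edge $e=\{\varphi^{-1}(p),\varphi(p)\}$. The bipartite graph and the $K_m$ on the other $m$ vertices of the link give $m-1$ perfect matchings.

Finally, choose a half $J$ containing $p$ and $\varphi^{-1}(p)$, which is possible because they lie in different layers. By Lemma 4, the link of $p$ in $\mathcal W_{Y\setminus J}(\varphi)$ is a perfect matching, and so is its link in $\mathcal W_J(\varphi)$ with $e$ added. Hence the remainder is $(m+1)$-perfect. □

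### C. The Case $n\equiv5\pmod6$

We need one family of cubic graphs. A *chain* has a vertex $\omega$ and disjoint $3$-sets of vertices $C_0,\dots,C_{2k}$. Its edges are

- a triangle on $C_0$;
- for $0\le j<k$, a perfect matching between $C_{2j}$ and $C_{2j+1}$, and a hexagon alternating between $C_{2j+1}$ and $C_{2j+2}$;
- the three edges from $\omega$ to $C_{2k}$.

*Lemma 6:* Every chain has a one-factorization.

*Proof:* Label $C_0$ bijectively by $\mathbb Z_3$. Pass the labels along each matching edge, and across each hexagon to the opposite vertex. An edge of the triangle or of a hexagon joins two different labels, and we color it with the third. Color every other edge with the label of its labeled ends. Each vertex then sees all three colors. □

*Lemma 7:* For $n\equiv5\pmod6$ and $1\le g\le n-2$, there is a $g$-colorable system on $n$ points with $\frac13\left(g\binom n2-\Delta\right)$ triples, where $\Delta=0,4,5$ for $g\equiv0,1,2\pmod3$, respectively.

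*Proof:* Here $m=2k+1$ and $X=Y\cup\{\infty_1,\infty_2\}$. For $a\in\mathbb Z_m$, put

$$T_a=\{a_0,a_1,a_2\},\qquad H_a=T_a\cup\{\infty_1,\infty_2\},\qquad\varphi_a(x_i)=(2a-x)_{i+1}.$$

*The partition.* The pairs $\{p,\varphi_a(p)\}$ form a triangle on $T_a$ and a hexagon between $T_x$ and $T_{2a-x}$ for each pair $\{x,2a-x\}$ with $x\ne a$. Split the union of these hexagons into perfect matchings $M_a^1,M_a^2$ of $Y\setminus T_a$, and let

$$\mathcal S_a=\mathcal B(\varphi_a)\cup(\infty_1*M_a^1)\cup(\infty_2*M_a^2),$$

$$\mathcal S'_a=\mathcal B(\varphi_a^{-1})\cup(\infty_1*M_a^2)\cup(\infty_2*M_a^1).$$

By Lemma 2 i), each of these systems covers exactly the pairs not inside $H_a$, once each. So the link of $p$ is a perfect matching if $p\notin H_a$. If $p\in H_a$, it is a perfect matching of $X\setminus H_a$, which we call a *short* matching.

Let $\mathcal F_a$ consist of the six triples in $H_a$ with exactly one infinite point, and let $\mathcal E_a$ consist of the other four. Let $\mathcal I$ consist of the transversal triples other than the $T_a$, and of the triples inside some $Y_i\cup\{\infty_1,\infty_2\}$ with at most one infinite point.

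The systems $\mathcal I$ and $\mathcal S_a,\mathcal S'_a,\mathcal E_a,\mathcal F_a$ $(a\in\mathbb Z_m)$ partition all triples. Indeed, Lemma 2 ii) applies to the shifts $\varphi_a^{\pm1}$, and a triple $\{\infty_j,x_i,y_{i+1}\}$ with $x\ne y$ lies only in one of $\mathcal S_a,\mathcal S'_a$, where $2a=x+y$. The other triples are assigned by definition.

Group the nonzero elements of $\mathbb Z_m$ into the $k$ pairs $(a,b)=(1,2),(3,4),\dots,(m-2,m-1)$, and define

$$\mathcal P_a=\mathcal S_a\cup\mathcal E_a\cup\mathcal S_b\cup\mathcal S'_b\cup\mathcal F_b,\qquad \mathcal R=\mathcal I\cup\bigcup_{(a,b)}(\mathcal S'_a\cup\mathcal F_a\cup\mathcal E_b).$$

The systems $\mathcal P_a$, $\mathcal R$, $\mathcal S_0$, $\mathcal S'_0$ are disjoint and contain no triple inside $H_0$.

Say that a system has *type* $(g,s)$ if each link splits into $g$ matchings, all perfect except that, at each point of $H_0$, exactly $s$ of them are perfect matchings of $X\setminus H_0$. Types add under disjoint union, and $\mathcal S_0,\mathcal S'_0$ have type $(1,1)$. We show that $\mathcal P_a$ has type $(3,0)$ and $\mathcal R$ has type $(3k+1,1)$.

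*Links of finite points.* Let $p\in T_x$. Its link in $\mathcal E_x$ is one perfect matching of $H_x\setminus\{p\}$, and its link in $\mathcal F_x$ splits into two. Thus $\mathcal E_x$ completes one short matching at $p$ to a perfect matching, and $\mathcal F_x$ completes two. This settles $\mathcal P_a$.

The link of $p$ in $\mathcal I$ is the vertex-disjoint union of a $K_{m+1}$ minus the edge $\{\infty_1,\infty_2\}$ and a $K_{m,m}$ minus the edge $T_x\setminus\{p\}$. One-factorize $K_{m+1}$ and $K_{m,m}$, and pair their factors so that the two missing edges fall in the same pair. This gives $m-1$ perfect matchings and one short matching.

In $\mathcal R$, the $k$ systems $\mathcal S'_a$ bring the total to $m+k=3k+1$ matchings. If $x=a$ for some pair $(a,b)$, two are short and $\mathcal F_a$ completes them. If $x=b$, one is short and $\mathcal E_b$ completes it. If $x=0$, one stays short, as required.

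*Links of infinite points.* Fix a pair $(a,b)$. The sequence

$$a,\ a+2,\ a-2,\ a+4,\ a-4,\ \dots,\ a+2k,\ a-2k=b\tag{3}$$

lists $\mathbb Z_m$, and its consecutive terms have sums $2b,2a,\dots,2b,2a$.

The link of $\infty_j$ in $\mathcal P_a$ consists of the triangle on $T_b$, the matching $M_a^j$, the hexagons $M_b^1\cup M_b^2$, and the edges from $\infty_{3-j}$ to $T_a$. This is a chain on the sets $T_x$, taken in the reverse of the order (3). Lemma 6 splits it into three perfect matchings.

The link of $\infty_j$ in $\mathcal I$ is the disjoint union of the matchings $N_x=N(x_0)\cup N(x_1)\cup N(x_2)$, $x\in\mathbb Z_m$. Here $N_x$ matches $T_y$ with $T_{2x-y}$ for $y\ne x$, and $N_0$ is a perfect matching of $X\setminus H_0$. The rest of the link in $\mathcal R$ splits into $k$ graphs, one for each pair $(a,b)$. This graph consists of the triangle on $T_a$, the matching $N_b$, the hexagons $N_a\cup M_a^{3-j}$, and the edges from $\infty_{3-j}$ to $T_b$. It is a chain in the order (3), so Lemma 6 gives the other $3k$ matchings.

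*Filling $H_0$.* Unions of $\mathcal S_0$, $\mathcal S'_0$, and the $\mathcal P_a$ give the types $(3l+s,s)$ for $0\le l\le k$ and $s\in\{0,1,2\}$. Including $\mathcal R$ gives $(3k+3l+s,s)$ for $s\in\{1,2,3\}$. Every $g\le6k+3=n-2$ therefore occurs, with $s\equiv g\pmod3$.

Add an $s$-colorable system on the five points of $H_0$. For $s=0,1,2,3$, take respectively no triples, two triples sharing one point, the five triples $\{i,i+1,i+2\}$ of $\mathbb Z_5$ (whose links are paths), and all ten triples. At each point of $H_0$, its $s$ matchings can be merged with the $s$ short ones, so the union is $g$-colorable.

Before this step, the links had $g\binom n2-10s$ edges in total. Adding $0,2,5,10$ triples leaves a shortfall of $\Delta=0,4,5,0$, respectively. □

## V. $A_q(n,4,3)$

### A. Upper Bound

The following bound is from [1]. We prove it directly in terms of links.

*Lemma 8:* A $g$-colorable system $\mathcal A$ on $n$ points has at most $U(n,q)-\epsilon(n,q)$ triples.

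*Proof:* Each link has at most $g\lfloor(n-1)/2\rfloor$ edges, so $|\mathcal A|\le U(n,q)$.

Let $n\equiv5\pmod6$ and $3\nmid g$, and suppose that equality holds. Then $g\binom n2-3|\mathcal A|\in\{1,2\}$, so exactly one or two links have fewer than $g(n-1)/2$ edges. Let $p$ have such a link. One of its $g$ matchings is not perfect, and so misses two vertices $y,z$. Each of the pairs $\{p,y\}$ and $\{p,z\}$ then lies in fewer than $g$ triples. Hence the links of $y$ and $z$ also have fewer than $g(n-1)/2$ edges, a contradiction. □

### B. The Exact Value

*Theorem 1:* For all $n\ge3$ and $q\ge2$,

$$A_q(n,4,3)=\min\left\{U(n,q)-\epsilon(n,q),\ \binom n3\right\}.$$

*Proof:* We apply Lemma 1. The upper bound follows from Lemma 8 and the fact that there are only $\binom n3$ triples.

For odd $n$ and $g\le n-2$, Lemmas 3, 5, and 7 give $g$-colorable systems of size $U(n,q)-\epsilon(n,q)$.

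For even $n$ and $g\le n-1$, take the system just constructed on $n+1$ points. It has $\frac13\left(g\binom{n+1}2-\Delta\right)$ triples, with $\Delta\in\{0,4,5\}$. Every point lies in at most $gn/2$ triples, and if $\Delta>0$, some point lies in fewer. Delete a point lying in the fewest triples, together with those triples. The result is $g$-colorable and has at least

$$\frac13\left(\frac{gn(n-2)}2-2\right)$$

triples. Its size is an integer, so it is at least $\lfloor gn(n-2)/6\rfloor=U(n,q)$.

At $g=n-2$ for odd $n$, and at $g=n-1$ for even $n$, these systems contain all $\binom n3$ triples. They remain $g$-colorable for every larger $g$. □

Theorem 1 gives all the exact values in [1, Th. 13]. Where that theorem gives only bounds, it shows that the upper bound in (1) is attained. It also gives $A_q(n,4,3)\sim(q-1)n^2/6$ for fixed $q$, which is [1, Th. 11].

## VI. CONCLUSION

Optimal $(n,4,3)_q$-codes require only that each link have a proper $(q-1)$-edge-coloring, and this can be arranged explicitly without large sets. The remainders in Section IV need not split into Steiner triple systems. For $n=7$ the remainder cannot, since no large set of that order exists. This is why the lengths six and seven, which are exceptional in [1], need no separate treatment here.

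The argument of Lemma 1 also applies to $(n,6,4)_q$-codes. These correspond to families of $4$-sets, any two sharing at most two points, in which the triples derived at each point split into $q-1$ classes of pairwise disjoint triples.

*Problem 1:* Use this description to construct optimal $(n,6,4)_q$-codes without partitioning their supports into designs.
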